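\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Unsolvability in Explicit Form of the Embedding Problem\\
for Markov Chains with Five or More States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elfving's embedding problem asks which stochastic matrices are exponentials
of Markov generators. We show that it has an explicit solution, built from
functions definable in an o-minimal structure and from their integer parts,
if and only if the number $n$ of states is at most four. For $n\ge5$ no such
criterion is valid even almost everywhere. For $n\ge4$ a description of the
embeddable matrices requires a search over exactly $\lfloor(n-1)/2\rfloor$
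integer unknowns.
\end{abstract}

\section{Introduction}

A Markov process running in continuous time is often observed only at equally
spaced moments. One then needs to know whether a given transition matrix can
come from a process with constant rates. This question, posed by Elfving
\cite{Elf} in 1937, is called the embedding problem. Kingman \cite{King}
published Kendall's solution for two states and considered it unlikely that a
very explicit characterization exists for more states (see also \cite{Dav}).
Nevertheless, solutions were found for three states \cite{Cuth,Joh,Car} and,
much later, for four \cite{CFR,BS}. For five or more states, the known method
for a generic matrix runs through a list of branches of its logarithm, and the
length of the list is not bounded in terms of the number of states \cite{CFR}.
Non-principal branches cannot be omitted \cite{CFR2}. The problem is NP-hard
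when the number of states is part of the input \cite{CEW}, but this does not
exclude a formula for five states, or for any other fixed number.

In this paper we give Kingman's expectation a precise form and find the number
of states from which it is true. Criteria of the type known for four states
do not exist for any larger number, even if arbitrary tame special functions
are admitted and errors on a set of measure zero are tolerated. We also show
that the number of integer parameters in the search over branches cannot be
reduced.

\section{Statement of Problem}

A real $n\times n$ matrix $Q$ is called a \emph{generator} if its off-diagonal
entries are non-negative and its row sums are zero. A stochastic matrix $P$ is
called \emph{embeddable} if $P=e^Q$ for some generator $Q$. Denote the set of
embeddable matrices by $E(n)$. Lebesgue measure and topology will refer to the
affine space of matrices with unit row sums. Throughout,
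$m=\lfloor (n-1)/2\rfloor$, and $|\cdot|$ is the maximum norm.

Let a stochastic matrix $P$ have simple spectrum, and let its real eigenvalues
be positive. Then its real logarithms are exactly the matrices
\begin{equation}\label{E:logs}
2\pi\Bigl(L+\sum_j k_jV_j\Bigr),\qquad k_j\in\Z,
\end{equation}
see \cite{Cul,CFR}. Here $2\pi L$ is the principal logarithm. The index $j$
runs over the pairs of non-real eigenvalues, of which there are at most $m$.
The matrix $V_j$ multiplies the two eigenvectors of the $j$th pair by $\pm\ii$
and annihilates the other eigenvectors. The matrices $L$, $V_j$ have zero row
sums and locally depend smoothly on $P$. Only finitely many of the matrices
\eqref{E:logs} can be generators, because every generator $Q=(Q_{ij})$ with
$e^Q=P$ satisfies
\begin{equation}\label{E:trace}
|Q_{ij}|\le-\operatorname{tr}Q=-\ln\det P.
\end{equation}

For $n=4$ there is at most one matrix $V=V_1$, and the search over $k$ can be
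replaced by a formula. By \cite[Theorem 1.1]{CFR}, a matrix $P$ as above with a
pair of non-real eigenvalues is embeddable if and only if $L_{ij}\ge0$
whenever $V_{ij}=0$, and
\begin{equation}\label{E:four}
\max_{V_{ij}>0}\bigl\lceil -L_{ij}/V_{ij}\bigr\rceil\le
\min_{V_{ij}<0}\bigl\lfloor -L_{ij}/V_{ij}\bigr\rfloor ,
\end{equation}
where only off-diagonal entries are considered. This criterion uses algebraic
functions, logarithms, arguments of complex numbers and a fixed number of
roundings.

Does a criterion of this nature exist for $n\ge5$, perhaps with other special
functions? If not, can the search at least be carried out over fewer than $m$
integers?

\section{Main Result}

An \emph{o-minimal structure} \cite{vdD} is a class of subsets of the spaces
$\R^d$ that contains the semialgebraic sets, is closed under Boolean
operations, Cartesian products and projections, and whose members in $\R^1$
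are finite unions of points and intervals. By Speissegger's theorem
\cite{Spe}, every o-minimal structure is contained in one that includes the
graphs of $\exp$ and $\arctan$. Fix an arbitrary structure of the latter kind.
Its members, and the functions whose graphs belong to it, will be called
\emph{tame}. Thus all functions obtained by algebraic operations, $\exp$,
$\ln$, $\arctan$ and finite case distinctions are tame. So are $\sin$, $\cos$
and the fractional part $\{\cdot\}$ on bounded intervals.

By an \emph{explicit criterion} we mean a condition on a stochastic matrix $P$
of the form
\begin{equation}\label{E:crit}
\bigl(P,\lfloor f_1(P)\rfloor,\ldots,\lfloor f_r(P)\rfloor\bigr)\in X,
\end{equation}
where the set $X$ and the functions $f_1,\ldots,f_r$ are tame and $r$ is
arbitrary. The functions need not be continuous. Condition \eqref{E:four} has
this form. Sines and cosines of unbounded tame expressions are also allowed,
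since $\sin2\pi f$ is a tame function of $f-\lfloor f\rfloor$.

\begin{theorem}\label{T:1}
{\rm a)} For $n\le3$ the set $E(n)$ is tame.

{\rm b)} The set $E(4)$ is described by an explicit criterion, but it does not
coincide almost everywhere with any tame set.

{\rm c)} For $n\ge5$ every explicit criterion disagrees with embeddability on
a set of stochastic matrices of positive measure.
\end{theorem}

All proofs are collected in the Appendix. The principal assertion is c). The
positive assertions in a) and b) express in our terms the solvability known
from \cite{Cuth,Joh,Car,CFR,BS}; they hold already in the structure generated
by $\exp$ and $\arctan$. The negative assertion in b), which sharpens the
phenomenon found in \cite{CFR2}, means that rounding cannot be eliminated from
\eqref{E:four}. The obstructions accumulate at singular matrices: by
\eqref{E:trace} and Lemma~\ref{L:upper} below, the part of $E(n)$ where
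$\det P\ge\varepsilon$ is tame for each $\varepsilon>0$.

We now turn to criteria that involve a search. Denote by $\nu(n)$ the least
$r\ge0$ for which there is a tame set $X$ such that
\begin{equation}\label{E:search}
E(n)=\{P:\ (P,k)\in X\text{ for some }k\in\Z^r\}.
\end{equation}
The unknowns $k$ need not be related to branches of the logarithm, and no
bound is imposed on their size.

\begin{theorem}\label{T:2}
$\nu(n)=0$ for $n\le3$, and $\nu(n)=\lfloor(n-1)/2\rfloor$ for $n\ge4$.
\end{theorem}

\section{Addendum}

In \eqref{E:crit} the integer part is never applied to an expression that
already contains one. A restriction of this kind is needed to distinguish a
formula from an exhaustive search. Indeed, every Kalm\'ar elementary function
of integers is a superposition of arithmetic operations, integer division and
exponentiation \cite{Maz}. We make no claim about formulas that nest all these
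operations freely. Without exponentiation, however, nesting does not help in
the following model.

Consider finite computation trees whose inputs are the entries of
$L,V_1,\ldots,V_m$ from \eqref{E:logs}. They may use rational constants, the
four arithmetic operations, the integer part and comparisons, in any order.
For $n=4$, criterion \eqref{E:four} is such a tree.

\begin{theorem}\label{T:3}
Let $n\ge5$. No finite tree of this kind decides embeddability for all
stochastic matrices that have simple spectrum, $m$ pairs of non-real
eigenvalues and positive real eigenvalues, and do not lie on the boundary of
$E(n)$.
\end{theorem}

In applications a transition matrix may be known only to satisfy certain
polynomial equations and inequalities. The question whether such information
is compatible with embeddability is unsolvable even by algorithms with an
unbounded number of steps.

\begin{theorem}\label{T:4}
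For each fixed $n\ge80$ there is no algorithm that decides whether a given
semialgebraic set of stochastic $n\times n$ matrices, defined over
$\mathbb{Q}$, meets $E(n)$.
\end{theorem}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We use the following standard facts \cite{vdD}. Sets defined from tame sets by
first-order formulas are tame. A tame set is a finite union of cells, so it
has measure zero unless it has interior points. Dimension is additive along
the fibres of tame maps, and $\dim(\overline Y\setminus Y)<\dim Y$ for tame
$Y\ne\emptyset$. A tame function on an open set is $C^1$ outside a relatively
closed tame set of smaller dimension. In a \emph{tame family}, that is, the
family of fibres of one tame set, the dimension is a tame function of the
parameter and the number of connected components is bounded. In a tame family
of functions of one variable the number of intervals of monotonicity is
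bounded.

\medskip
1. \emph{Proof of Theorem~\ref{T:1}, a) and b).}

\begin{lemma}\label{L:upper}
For every $n$, representation \eqref{E:search} exists with $r=m$.
\end{lemma}

\begin{proof}
Let $X$ consist of the pairs $(P,k)$, $k\in\R^m$, for which there are complex
matrices $S$, $\Lambda=\operatorname{diag}(\lambda_j)$, $N$ and numbers
$\varphi_j\in[-\pi,\pi]$ with the following properties: $S$ is invertible,
$N^n=0$, $\Lambda N=N\Lambda$, the matrix $Q=S(\Lambda+N)S^{-1}$ is a
generator, and
\begin{gather*}
\operatorname{Im}\lambda_j-\varphi_j\in\{0,\pm2\pi k_1,\ldots,\pm2\pi k_m\},\\
P=S\operatorname{diag}\bigl(e^{\operatorname{Re}\lambda_j+\ii\varphi_j}\bigr)
\Bigl(\sum_{l<n}N^l/l!\Bigr)S^{-1}.
\end{gather*}
This set is tame. For $k\in\Z^m$ the conditions imply $P=e^Q$. Conversely, a
generator has the eigenvalue $0$ and hence at most $m$ pairs of non-real
eigenvalues. Its Jordan form therefore gives $(e^Q,k)\in X$ for some
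$k\in\Z^m$, with $|k|$ bounded in terms of the norm of $Q$.
\end{proof}

For $n\le2$ we have $m=0$, so $E(n)$ is tame. Let $n=3$, and let a generator
$Q$ have eigenvalues $0,-s\pm\ii y$ with $y>0$. By Gershgorin's theorem $s>0$.
Hence $Q=s(\Pi-I)+yV$, where $\Pi=\lim_{t\to\infty}e^{tQ}$ is stochastic and
$V$ has the eigenvectors of $Q$ and the eigenvalues $0,\pm\ii$. The matrix
$s(\Pi-I)$ is a generator. By convexity so is $s(\Pi-I)+y'V$, where
$y'\in[0,2\pi)$ is the residue of $y$ modulo $2\pi$, and this generator has
the same exponential as $Q$. So the values $k=0,1$ suffice in
Lemma~\ref{L:upper}, and a) follows.

Let $n=4$, so that $m=1$. The sets $X_P=\{k\in\R:(P,k)\in X\}$ have a bounded
number of boundary points. List them in increasing order by tame functions
$f_1(P),\ldots,f_r(P)$, completing the list by zeros if necessary. Suppose
that $X_P$ contains an integer but does not contain $0$. Then it contains
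exactly one of some two consecutive integers, and the closed interval between
them contains a boundary point. Hence $P\in E(4)$ if and only if $X_P$
contains $0$ or one of the numbers $\lfloor f_j(P)\rfloor$,
$\lfloor f_j(P)\rfloor\pm1$. This is an explicit criterion.

To show that $E(4)$ is not tame, we cut it by an algebraic curve in infinitely
many components, which correspond to resonant angles of a rotation. Kozyakin
\cite{Koz} used this technique to prove that absolute stability of matrix
products is not a semialgebraic property.

\begin{lemma}\label{L:parabola}
There is a quadratic polynomial $A(t)$, whose coefficients are rational
$4\times4$ matrices, such that for $0<t<1$ the inclusion $A(t)\in E(4)$ holds
exactly when $t=e^{-\pi(4k+1)}$, $k=0,1,\ldots$
\end{lemma}

\begin{proof}
The generator
\[
Q=\begin{pmatrix}-2&0&2&0\\0&-2&2&0\\2&0&-3&1\\0&3&0&-3\end{pmatrix}
\]
has the eigenvalues $0,-2,-4\pm\ii$. Let $\Pi_0,\Pi_1,\Pi_2$ be its spectral
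projections for $0$, for $-2$ and for the complex pair; they are rational. The
matrix $V=\frac1{85}Q(Q+2I)(7Q+22I)$ has the corresponding eigenvalues
$0,0,\pm\ii$, so $Q=-2\Pi_1-4\Pi_2+V$. The first row of $V$ is
$\frac1{85}(-52,42,50,-40)$.

Put $A(t)=\Pi_0+t\Pi_1+t^2V$ and $a=-\frac12\ln t>0$. The eigenvalues
$1,t,\pm\ii t^2$ of $A(t)$ are distinct, and its real logarithms are
\[
aQ+(\pi/2+2\pi k-a)V,\qquad k\in\Z .
\]
Since $Q_{12}=Q_{14}=0$ and $V_{12}>0>V_{14}$, such a matrix is a generator
exactly when $a=\pi/2+2\pi k$.
\end{proof}

Thus $E(4)$ is not tame. To take account of null sets, recall two known
properties of $E(n)$ \cite{King,Dav}. By \eqref{E:trace}, it is relatively
closed in the open set $\mathcal R$ of nonsingular matrices. It also lies in
the closure of its interior. Indeed, the generators with positive off-diagonal
entries whose exponentials have simple spectrum are dense among all
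generators, and their exponentials are interior points by continuity of the
branches \eqref{E:logs}.

Suppose that a tame set $U$ differs from $E(4)$ by a null set. The first
property gives $\mathcal R\cap\operatorname{int}U\subseteq E(4)$. Since
$U\setminus\operatorname{int}U$ is null, every nonempty open subset of $E(4)$
meets $\operatorname{int}U$. By the two properties,
$E(4)=\mathcal R\cap\overline{\operatorname{int}U}$. This set is tame, a
contradiction. Assertion b) is proved.

\medskip
2. \emph{Proof of Theorem~\ref{T:1}, c).} We construct a family of matrices
in which embeddability means that a thin strip contains an integer point. Near
a dense set of parameter values, many branches of the logarithm become
generators in turn. We then show that a criterion \eqref{E:crit} can follow
only a bounded number of these alternations.

Let $n\ge5$, let $\one$ be the column of ones, and put $K=\one\one^T-nI$.
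Denote by $\Theta$ the open set of those $\theta\in(0,\frac12)^m$ for which
$\theta_2,\ldots,\theta_m$ are distinct.

\begin{lemma}\label{L:family}
There are rational numbers $\delta,a_0>0$ and commuting $n\times n$ matrices
$G,V_1,\ldots,V_m$, polynomial in $v\in\R^m$ with rational coefficients, with
the following properties. Let $|v|\le\delta$, $\theta\in\Theta$, $a>a_0$,
$w\ge0$, and put $L(y)=aG+wK+\sum_jy_jV_j$ for $y\in\R^m$. Then:

{\rm(i)} $P(v,\theta,a,w)=e^{2\pi L(\theta)}$ is a positive stochastic matrix
with simple spectrum and positive real eigenvalues, it is a smooth tame
function of its arguments, and its logarithms \eqref{E:logs} are the matrices
$2\pi L(\theta+k)$, $k\in\Z^m$;

{\rm(ii)} $L(y)_{12}=w+v\cdot y$ and $L(y)_{21}=w-v\cdot y$;

{\rm(iii)} the other off-diagonal entries of $L(y)$ are positive if
$|y|\le\delta a$.
\end{lemma}

\begin{proof}
Complete the mutually orthogonal columns $\one$ and
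\begin{gather*}
b_1=(1,-1,0,\ldots,0)^T,\qquad b_1'=(0,0,1,1,-2,0,\ldots,0)^T,\\
b_2=\tfrac1{2n}(n-2,n-2,-2,\ldots,-2)^T
\end{gather*}
to a rational orthogonal basis $\one,b_1,b_1',\ldots,b_m,b_m'$ of $\R^n$, with
one more vector if $n$ is even. Write $b^*=b^T/(b^Tb)$ and set
\[
G^0=K+2b_1b_1^*+2b_1'(b_1')^*,\qquad V_j^0=b_j'b_j^*-b_j(b_j')^* .
\]
The matrix $G^0$ is diagonal in this basis. Its eigenvalue is $0$ on $\one$,
$2-n$ on $b_1,b_1'$, and $-n$ on the other vectors. Moreover
$G^0_{12}=G^0_{21}=0$, and its other off-diagonal entries are at least $1/3$.

For a small rational $\eta>0$ put
\[
u=-v_1b_1'-\eta^{-1}\sum_{j\ge3}v_jb_j',\qquad
\omega=v_2(b_2')^*+\eta\sum_{j\ge3}b_j^*,\qquad N=ub_2^*-b_1\omega .
\]
Then $N^2=0$, $N\one=0$ and $\one^TN=0$. Hence $(I+N)^{-1}=I-N$, and $N$
commutes with $K$. Define
\[
G=(I-N)G^0(I+N),\qquad V_j=(I-N)V_j^0(I+N).
\]
For $|v|\le\eta^2$ we have $N=O(\eta)$. Fix $\eta$ so small that for these $v$
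the off-diagonal entries of $G$ other than $G_{12},G_{21}$ are at least $1/4$.
The matrices $V_j$ are bounded, so (iii) holds for a sufficiently small
rational $\delta\le\eta^2$.

The eigenvalues of $L(\theta)$ are $0$, $(2-n)a-nw\pm\ii\theta_1$,
$-n(a+w)\pm\ii\theta_j$ for $j\ge2$, and also $-n(a+w)$ if $n$ is even.
Furthermore, $P\to\frac1n\one\one^T$ as $a\to\infty$, uniformly in the other
parameters. This gives (i) for large $a_0$; tameness follows from the
boundedness of $\theta$.

The first two coordinate vectors are $\frac1n\one\pm\frac12b_1+b_2$. Therefore
the entries $M_{12},M_{21}$ of a matrix $M$ with zero row and column sums are
determined by the four numbers $b_i^*Mb_l$, $i,l\in\{1,2\}$. We have
\[
(I+N)b_1=b_1,\quad (I+N)b_2=b_2+u,\quad
b_1^*(I-N)=b_1^*+\omega,\quad b_2^*(I-N)=b_2^* .
\]
The expressions $b_2+u$ and $b_1^*+\omega$ involve disjoint sets of basis
vectors. Hence the four numbers are the same for $G$ as for $G^0$, and
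$G_{12}=G_{21}=0$. Next, $V_j^0b_1$ equals $b_1'$ or $0$, while
$V_j^0(b_2+u)$ equals $v_1b_1$ for $j=1$, $b_2'$ for $j=2$, and
$\eta^{-1}v_jb_j$ for $j\ge3$. So $b_1^*V_jb_2=v_j$, and the other three
numbers vanish. Consequently $(V_j)_{12}=-(V_j)_{21}=v_j$, which proves (ii).
\end{proof}

Let $D=(0,1)\times(0,\frac12)\times(a_0,\infty)$. For
$z=(\alpha,\beta,a)\in D$ and $w\ge0$ put
\[
R(z,w)=P(v,\theta,a,\delta w),\qquad v=\delta(1,-\alpha,0,\ldots,0),\qquad
\theta=\bigl(\beta,\tfrac14,\tfrac16,\ldots,\tfrac1{2m}\bigr).
\]
The entries $(1,2)$ and $(2,1)$ of the $k$th logarithm of $R(z,w)$ are
\begin{equation}\label{E:entries}
2\pi\delta\bigl(w\pm\Delta_k(z)\bigr),\qquad
\Delta_k(z)=\beta+k_1-\alpha\bigl(k_2+\tfrac14\bigr).
\end{equation}

We need two lemmas on tame objects. The first is a form of Thom's regularity
condition (cf.\ \cite{Loi}), and the second is a form of Vitushkin's estimate
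(cf.\ \cite{YC}). We include their proofs.

\begin{lemma}\label{L:limit}
Let $g$ be a tame function on $D\times(0,\infty)$. There is a tame set
$B\subset D$, $\dim B\le2$, with the following property. If $z_0\notin B$,
then $g$ is $C^1$ at all points $(z,w)$, $w>0$, close to $(z_0,0)$, and as
$(z,w)\to(z_0,0)$,
\[
w|\partial_wg|\to\chi(z_0)\in[0,\infty],\qquad
\frac{w\,\partial_\beta g}{1+w|\partial_wg|}\to0 .
\]
\end{lemma}

\begin{proof}
Let $\psi$ be any tame function on $D\times(0,\infty)$. It is $C^1$ outside a
tame set of dimension at most $3$, whose closure meets $\{w=0\}$ in dimension
at most $2$. The closure of the graph of $\arctan\psi$ meets $\{w=0\}$ in
dimension at most $3$. So for $z_0$ outside a tame set of dimension at most
$2$, the function $\psi$ is $C^1$ near $(z_0,0)$ for $w>0$, and the set of
limit values of $\arctan\psi$ at $(z_0,0)$ is finite. This set is a decreasing
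intersection of compact intervals, hence a point. Thus $\psi$ has a limit in
$[-\infty,\infty]$ at $(z_0,0)$.

Apply this to $g$ and to the two displayed expressions, extended by zero where
they are undefined. Suppose that the last limit is not zero. Changing the sign
of $g$ if necessary, we get $\kappa\,\partial_\beta g\ge1/w+|\partial_wg|$ near
$(z_0,0)$ for some $\kappa>0$. Then the derivative of
$g(z_0\pm(0,\kappa w,0),w)$ in $w$ is at least $1/w$ for the upper sign and at
most $-1/w$ for the lower sign. As $w\to0$, these two functions tend to
$-\infty$ and $+\infty$. This contradicts the existence of the limit of $g$.
\end{proof}

\begin{lemma}\label{L:grid}
For every tame family of sets $Y\subseteq[0,1]^d$ there is a constant $C$ with
the following property. If $[0,1]^d$ is divided into $h^d$ equal closed cubes,
then at most $Ch^{d-1}$ of them meet both $Y$ and its complement.
\end{lemma}

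\begin{proof}
In each such cube choose a face $\Phi$ of least dimension that meets both
sets, and let $A$ be its affine span. Then $\dim A\ge1$. The numbers of
components of $A\cap Y$ and $A\setminus Y$ are bounded by a constant $M$
depending only on the family. If $\dim A=1$, then $\Phi$ contains one of at
most $2M$ boundary points of $A\cap Y$ in $A$. If $\dim A\ge2$, then each facet
of $\Phi$ lies in one of the two sets. Since the union of the facets is
connected, they all lie in the same set. The relative interior of $\Phi$ then
contains a whole component of $A\cap Y$ or of $A\setminus Y$. In either case
at most $4M$ chosen faces span $A$. There are $O(h^{d-1})$ possible spans, and
each face belongs to at most $2^d$ cubes.
\end{proof}

\emph{Resonant segments.} Call a rational point $z=(p/q,\beta,a)\in D$, with
$p/q$ in lowest terms, \emph{resonant of order $l$} if there is $k^0\in\Z^m$
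such that $\Delta_{k^0}(z)=0$ and the vectors $k^i=k^0+i(p,q,0,\ldots,0)$
satisfy $|k^i|+1\le\delta a$ for $0\le i\le l$. This is the case whenever
$\beta\in p/(4q)+q^{-1}\Z$ and $a$ is a sufficiently large rational number.
These pairs $(p/q,\beta)$ are dense in $(0,1)\times(0,\frac12)$. A tame set
containing all resonant points of order $l$ thus has infinite fibres over a
dense subset of this rectangle, and so has dimension $3$.

For such $z,k^0,l$ and rational $\varepsilon,\rho\in(0,1)$ consider the segment
$\gamma(\tau)=(z(\tau),w(\tau))$, $0\le\tau\le1$, where
\begin{equation}\label{E:segment}
z(\tau)=z+\rho\Bigl(\frac4q,\ \frac{4k_2^0+1}{q}+4l\tau,\ 0\Bigr),\qquad
w(\tau)=\rho(1+\varepsilon\tau).
\end{equation}
We keep only the segments contained in $D\times(0,\infty)$. There are
countably many of them.

Suppose now that a criterion \eqref{E:crit} is wrong only on a null set
$\mathcal N$ of stochastic matrices. For a matrix $Z$ with zero row sums put
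$\widetilde R(z,w)=R(z,w)+w^2Z$. For each $(z,w)$ with $w>0$ we have
$\widetilde R(z,w)\notin\mathcal N$ for almost all $Z$. By Fubini's theorem we
can fix $Z$ so that, on every segment \eqref{E:segment},
$\widetilde R(\gamma(\tau))\notin\mathcal N$ for almost all $\tau$. Set
\[
T_l=\{\tau\in[0,1]:\ \operatorname{dist}(l\tau,\Z)\le1/4\}.
\]

\begin{lemma}\label{L:stripes}
Fix $z,k^0,l,\varepsilon$. For all sufficiently small $\rho$ the matrices
$\widetilde R(\gamma(\tau))$ are stochastic, and the set of $\tau$ for which
they satisfy \eqref{E:crit} differs from $T_l$ by a set of measure at most
$\varepsilon$.
\end{lemma}

\begin{proof}
As $\rho\to0$, these matrices tend uniformly to the positive matrix $R(z,0)$,
which has simple spectrum. By \eqref{E:trace}, only a fixed finite set of
branches $k$ can give generators near $R(z,0)$. The branches are smooth. So by
\eqref{E:entries} their entries $(1,2)$ and $(2,1)$ equal
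\[
2\pi\delta\bigl(\rho(1+\varepsilon\tau)\pm\Delta_k(z(\tau))\bigr)+O(\rho^2).
\]
If $\Delta_k(z)\ne0$, one of these entries is negative for small $\rho$. If
$\Delta_k(z)=0$, then $(k_1,k_2)=(k_1^0,k_2^0)+i(p,q)$ for some $i\in\Z$, and
$\Delta_k(z(\tau))=4\rho(l\tau-i)$. For $k=k^i$, $0\le i\le l$, the remaining
off-diagonal entries are positive by Lemma~\ref{L:family}(iii) and continuity.

Hence $\widetilde R(\gamma(\tau))$ is embeddable for all small $\rho$ if
$4\operatorname{dist}(l\tau,\Z)<1+\varepsilon\tau$, and is not embeddable for
all small $\rho$ if the opposite strict inequality holds. Equality holds for
finitely many $\tau$. The set defined by the first inequality differs from
$T_l$ by a set of measure at most $\varepsilon/2$. It remains to use dominated
convergence and the choice of $Z$.
\end{proof}

\emph{Slow and fast phases.} Extend $f=(f_1,\ldots,f_r)$ by zero to
non-stochastic matrices, and put $F=f\circ\widetilde R$. For $c\in\Z^r$ let
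$B_c$ and $\chi_c$ be given by Lemma~\ref{L:limit} for $g=c\cdot F$. For each
$s=1,2,\ldots$ choose a resonant point $z_s$ of order $s$ outside all the sets
$B_c$ with $|c|\le s$. Passing to a diagonal subsequence, we may assume that
for each $c$ the value $\chi_c(z_s)$ is either finite for all large $s$ or
infinite for all large $s$.

The vectors $c$ of the first kind form a subgroup $\Gamma\subseteq\Z^r$, and
$jc\in\Gamma$ with $j\ne0$ implies $c\in\Gamma$. So some basis of $\Gamma$
extends to a basis of $\Z^r$. For $A\in GL_r(\Z)$ the vector
$\{f\}=\{A^{-1}\{Af\}\}$ is a tame function of $\{Af\}$. Replacing $f$ by a
suitable $Af$, we may therefore assume that $\Gamma=\Z^{r_0}\times\{0\}$ and
that the criterion reads
\[
\bigl(P,\{f_1(P)\},\ldots,\{f_r(P)\}\bigr)\in X'
\]
with a tame set $X'$. Put $d=1+r-r_0$.

Take any segment $\gamma\colon[0,1]\to D\times(0,\infty)$ on which each of
$F_1,\ldots,F_{r_0}$ varies by at most $1$, and define
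\[
Y_\gamma=\bigl\{(\tau,\varphi)\in[0,1]^d:\
\bigl(\widetilde R(\gamma(\tau)),\{F_1(\gamma(\tau))\},\ldots,
\{F_{r_0}(\gamma(\tau))\},\varphi\bigr)\in X'\bigr\}.
\]
After subtracting integer constants, the arguments of the fractional parts
here lie in $[0,2]$. Hence all the sets $Y_\gamma$ belong to one tame family,
whose parameters are these constants and the endpoints of $\gamma$. Let $C$ be
the constant of Lemma~\ref{L:grid} for this family, and fix an integer $l$
with $2l>C$.

For large $s$ the point $z_s$ is resonant of order $l$. Consider the segments
\eqref{E:segment} with $z=z_s$ and this $l$. If $z_s\notin B_c$, then for
$g=c\cdot F$ Lemma~\ref{L:limit} gives
\[
\frac{d}{d\tau}g(\gamma(\tau))
=\rho\varepsilon\,\partial_wg+4l\rho\,\partial_\beta g
=\frac{\varepsilon w\,\partial_wg+o(1+w|\partial_wg|)}{1+\varepsilon\tau}
\]
as $\rho\to0$, uniformly in $\tau$. Choose rational $\varepsilon_s\to0$ so that
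$\varepsilon_s\chi_c(z_s)\le1/2$ for the first $r_0$ coordinate vectors $c$.
Then choose rational $\rho_s$ so small that the resulting segments $\gamma_s$
satisfy the conclusion of Lemma~\ref{L:stripes} and
\begin{gather}
\Bigl|\frac{d}{d\tau}F_j(\gamma_s(\tau))\Bigr|\le1\qquad(j\le r_0),
\label{E:slow}\\
\min_\tau\Bigl|\frac{d}{d\tau}\,c\cdot F(\gamma_s(\tau))\Bigr|\to\infty
\quad\text{as }s\to\infty\qquad(c\notin\Gamma).\label{E:fast}
\end{gather}
To obtain \eqref{E:fast}, it suffices to make the minimum at least $s$ for the
finitely many $c$ with $|c|\le s$, $z_s\notin B_c$ and $\chi_c(z_s)=\infty$.

Put $\varphi_s(\tau)=(\{F_j(\gamma_s(\tau))\})_{j>r_0}$. Let $\mu_s$ be the
image of Lebesgue measure on $[0,1]$ under
$\tau\mapsto(\tau,\varphi_s(\tau))$, regarded as a measure on the torus
$\R^d/\Z^d$. Its Fourier coefficients are
\[
\int_0^1\exp\bigl(2\pi\ii\,[\,j\tau+c\cdot F(\gamma_s(\tau))\,]\bigr)\,d\tau,
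\qquad j\in\Z,\quad c\in\{0\}\times\Z^{r-r_0}.
\]
They vanish if $c=0$ and $j\ne0$. If $c\ne0$, the modulus of the derivative of
the phase tends uniformly to infinity by \eqref{E:fast}. For fixed $j,c$ these
derivatives belong to a tame family, so each is monotone on a bounded number
of intervals. Integration by parts on these intervals (van der Corput's lemma)
shows that the coefficient tends to zero. Thus $\mu_s$ converges weakly to
Lebesgue measure.

Divide $[0,1]^d$ into $h^d$ cubes with $h=2l$, and bisect each cube in the
direction of $\tau$. One open half lies over $T_l$, and the other lies over
its complement. For large $s$ every open half has $\mu_s$-measure greater than
$\varepsilon_s$. By \eqref{E:slow} the set $Y_{\gamma_s}$ is defined. By
Lemma~\ref{L:stripes}, the inclusions
$(\tau,\varphi_s(\tau))\in Y_{\gamma_s}$ and $\tau\in T_l$ are equivalent
outside a set of $\tau$ of measure at most $\varepsilon_s$. Consequently every
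cube meets both $Y_{\gamma_s}$ and its complement. Lemma~\ref{L:grid} gives
$h^d\le Ch^{d-1}$, that is, $2l\le C$. This contradicts the choice of $l$ and
completes the proof of Theorem~\ref{T:1}.

\medskip
3. \emph{Proof of Theorem~\ref{T:2}.} In view of Theorem~\ref{T:1} and
Lemma~\ref{L:upper}, it remains to show that \eqref{E:search} implies $r\ge m$
when $n\ge5$. Let $\Omega=\{v:0<|v|<\delta\}\times\Theta$. For $k\in\R^m$ and
$j\in\R^r$ put
\begin{align*}
H_k&=\{(v,\theta)\in\Omega:\ v\cdot(\theta+k)=0\},\\
Y_j&=\{(v,\theta)\in\Omega:\ (P(v,\theta,a,0),j)\in X\text{ for some }a>a_0\}.
\end{align*}
By Lemma~\ref{L:family}, the matrix $P(v,\theta,a,0)$ is embeddable for some
$a>a_0$ exactly when $v\cdot(\theta+k)=0$ for some $k\in\Z^m$. Therefore
\begin{equation}\label{E:unions}
\bigcup_{j\in\Z^r}Y_j=\bigcup_{k\in\Z^m}H_k .
\end{equation}
Since $m\ge2$, each $H_k$ is a nonempty smooth hypersurface of dimension
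$2m-1$. For $k\ne k'$ the equation $v\cdot(k-k')=0$ holds on $H_k\cap H_{k'}$,
so this intersection has dimension at most $2m-2$.

Consider the tame set
\[
W=\{(j,k)\in\R^r\times\R^m:\ \dim Y_j=\dim(Y_j\cap H_k)=2m-1\}.
\]
Its fibre over each $j$ is finite. Otherwise the fibre would be uncountable,
and one of the finitely many $(2m-1)$-dimensional cells of $Y_j$ would contain
uncountably many disjoint nonempty relatively open sets, which is impossible.
Hence $\dim W\le r$.

By \eqref{E:unions}, the sets $Y_j$ with $j\in\Z^r$ have measure zero, and so
have dimension at most $2m-1$. Each $H_k$ with $k\in\Z^m$ is covered by these
countably many sets, so it meets one of them in dimension $2m-1$. Thus the
projection of $W$ to $\R^m$ contains $\Z^m$. A tame subset of $\R^m$
containing $\Z^m$ has dimension $m$: by induction, its sections have dimension
$m-1$ for infinitely many values of the first coordinate, hence for an
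interval of values. So $m\le\dim W\le r$, as required.

\medskip
4. \emph{Proof of Theorem~\ref{T:3}.} Mansour, Schieber and Tiwari \cite{MST}
proved that no finite computation tree with the operations $+,-,\times,/$,
$\mathrm{mod}$ and $<$ decides coprimality for all pairs of positive integers.
Their operations simulate ours on rational numbers, stored as pairs of
integers. It is therefore enough to reduce coprimality to our problem.

Given positive integers $x,y$, put $p=y$, $q=x+5y$ and
\[
z=\Bigl(\frac pq,\ \frac{p+4}{4q},\ a_0+\frac{q+1}{\delta}\Bigr)\in D,\qquad
w=\frac1{2q}.
\]
The data $L,V_1,\ldots,V_m$ of the matrix $R(z,w)$ are fixed rational functions
of $x,y$ with rational coefficients. The entries \eqref{E:entries} equal
$\frac{2\pi\delta}{q}\bigl(\frac12\pm(1+qk_1-pk_2)\bigr)$.

If $\gcd(x,y)=\gcd(p,q)>1$, one of them is negative for every $k$. Then
$R(z,w)$ is a nonsingular matrix outside $E(n)$, and hence outside its
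closure. If $\gcd(x,y)=1$, the equation $1+qk_1-pk_2=0$ has a solution
$k\in\Z^m$ with $|k|\le q$. By Lemma~\ref{L:family}(iii), all off-diagonal
entries of the corresponding logarithm are positive, so $R(z,w)$ is an
interior point of $E(n)$. A tree as in the theorem would thus decide
coprimality.

\medskip
5. \emph{Proof of Theorem~\ref{T:4}.} The generator
\[
Q'=\begin{pmatrix}-1&0&1&0\\0&-1&1&0\\1&0&-2&1\\0&1&0&-1\end{pmatrix}
\]
has the eigenvalues $0,-1,-2,-2$. Let $\Pi_0',\Pi_1',\Pi_2'$ be its spectral
projections. Its nilpotent part $N'=\frac12Q'(Q'+I)(Q'+2I)$ has the first row
$\frac12(-1,1,1,-1)$. For $0<t<1$ and $x>0$ put
\[
A'(t,x)=\Pi_0'+t\Pi_1'+t^2(\Pi_2'+xN').
\]
This matrix has positive eigenvalues, each with one Jordan block. By
\cite{Cul} it has a unique real logarithm, namely $-(\ln t)Q'+(x+\ln t)N'$.
The entries $(1,2)$ and $(1,4)$ show that this logarithm is a generator
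exactly when $x=-\ln t$.

A block diagonal matrix is embeddable if and only if its blocks are. Indeed,
for a generator $Q$ and large $\sigma$ we have
$e^Q\ge e^{-\sigma}(Q+\sigma I)$ entrywise, so off-diagonal zeros of $e^Q$ are
zeros of $Q$. By Lemma~\ref{L:parabola}, the matrix $A(t)\oplus A'(t,x)$ is
therefore embeddable exactly when $x=-\ln t=\pi(4k+1)$ for an integer $k\ge0$.

Let $\Phi$ be a polynomial in nine variables with integer coefficients.
Consider all stochastic matrices of the form
\[
I_{n-80}\oplus\bigoplus_{i=0}^9\bigl(A(t_i)\oplus A'(t_i,x_i)\bigr),
\]
where $0<t_i<1$, $x_i>0$, $x_0<4$ and
\[
\Phi\Bigl(\frac{x_1-x_0}{4x_0},\ldots,\frac{x_9-x_0}{4x_0}\Bigr)=0 .
\]
They form a semialgebraic set over $\mathbb{Q}$, whose description is
computable from $\Phi$ by quantifier elimination. Embeddability forces
$x_0=\pi$. Hence this set meets $E(n)$ if and only if $\Phi$ has a zero in
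non-negative integers. The latter property is undecidable by Matiyasevich's
nine unknowns theorem (see \cite{Jon}), and Theorem~\ref{T:4} follows.

\end{document}
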